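\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\form}{\mathscr{E}}
\newcommand{\Ein}{\form_{\mathrm{in}}}
\newcommand{\Eout}{\form_{\mathrm{out}}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\ph}{\varphi}
\newcommand{\hyp}{{_2F_1}}

\begin{document}

\title{Neumann eigenvalues of the fractional Laplace operator \\ in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $(-\Delta)^{\alpha/2}$ in the unit ball of $\R^d$ with the nonlocal Neumann condition of Dipierro, Ros-Oton and Valdinoci. For every $d \ge 1$ and every $\alpha \in (0,2)$ we prove that the smallest positive eigenvalue has multiplicity $d$, and that its eigenfunctions are antisymmetric and have two nodal domains in the ball. This settles a question of Bobkov and Parini, who obtained the result for $\alpha$ sufficiently close to $2$. The proof adapts the method of Dyda, Kuznetsov and Kwa\'snicki for the Dirichlet problem. Antisymmetric eigenvalues are bounded from above by the Rayleigh--Ritz method, and radial ones are bounded from below by a base problem which is diagonal in the system of Jacobi polynomials. The same conclusion is obtained for the regional fractional Laplace operator.
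\end{abstract}

\noindent {\it Keywords}: Fractional Laplace operator, nonlocal Neumann condition, unit ball, antisymmetric eigenfunctions, Jacobi polynomials

\medskip
\noindent {\it 2020 Mathematics Subject Classification}: 35P15, 35R11, 35B06

\section{Introduction and main results}
\label{sec:intro}

Let $d \ge 1$ and $\alpha \in (0,2)$. The \emph{fractional Laplace operator} is the principal value integral
\[
 (-\Delta)^{\alpha/2} f(x) = \int_{\R^d} (f(x) - f(y)) \nu(x-y) \, dy, \qquad
 \nu(x) = \frac{2^\alpha \Gamma(\frac{d+\alpha}{2})}{\pi^{d/2} |\Gamma(-\frac{\alpha}{2})|} \, |x|^{-d-\alpha} .
\]
Let $D \subset \R^d$ be the unit ball. The nonlocal Neumann condition introduced in~\cite{drv} leads to the eigenvalue problem
\begin{equation}\label{eq:problem}
 \begin{cases}
 (-\Delta)^{\alpha/2} \ph(x) = \lambda \ph(x) & \text{for $x \in D$,} \\[0.2em]
 \int_D (\ph(z) - \ph(x)) \nu(z-x) \, dx = 0 & \text{for $z \notin \overline{D}$.}
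 \end{cases}
\end{equation}
We understand~\eqref{eq:problem} in the weak sense, as the eigenvalue problem for the quadratic form $\form = \Ein + \Eout$ relative to the norm $\|\cdot\|$ of $L^2(D)$, where
\begin{align*}
 \Ein(f) & = \frac{1}{2} \int_D \int_D (f(x) - f(y))^2 \nu(x-y) \, dx \, dy, \\
 \Eout(f) & = \int_{\R^d \setminus D} \int_D (f(x) - f(z))^2 \nu(z-x) \, dx \, dz .
\end{align*}
The domain $\dom$ consists of all $f : \R^d \to \R$ with $\|f\|^2 + \form(f) < \infty$. It is a Hilbert space, and restriction to $D$ maps it compactly into $L^2(D)$. The eigenvalues form a sequence $0 = \lambda_0 < \lambda_1 \le \lambda_2 \le \ldots$ tending to infinity, the eigenfunctions are complete in $L^2(D)$, and $\lambda_0$ corresponds to constants; see~\cite{drv}.

For the classical Laplace operator, the eigenfunctions of the first positive Neumann eigenvalue of a ball are antisymmetric. Bobkov and Parini~\cite{bp1} considered the question whether the same is true for~\eqref{eq:problem}. Using stability of the spectrum as $\alpha \to 2$, they gave an affirmative answer for $\alpha$ sufficiently close to $2$. To our knowledge the question has remained open for the other values of $\alpha$. The classical theory is not a safe guide here: the same authors showed in~\cite{bp2} that the Szeg\H{o}--Weinberger inequality fails for this boundary condition.

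The Dirichlet counterpart, that is, the conjecture of Kulczycki on the second eigenfunction, is now a theorem. Dyda, Kuznetsov and Kwa\'snicki~\cite{dkk} proved it for $d \le 2$, and for $\alpha = 1$ and $d \le 9$. The general case was obtained by other methods in~\cite{fftw} and~\cite{bbdg}, and it was extended to complete Bernstein functions of $-\Delta$ in~\cite{kw}. The idea of~\cite{dkk} is to split the problem into symmetry classes and to separate the two competing eigenvalues by explicit bounds. There the upper bound comes from polynomial trial functions, and the lower bound comes from a \emph{base problem} whose eigenfunctions are expressed through Jacobi polynomials. We carry out this programme for~\eqref{eq:problem}, in the full range of $d$ and $\alpha$.

We first describe the symmetry classes. Let $V$ be a solid harmonic polynomial of degree $l \ge 0$ (if $d = 1$, then $l$ is $0$ or $1$). Denote by $\lambda_{l,0} \le \lambda_{l,1} \le \ldots$ the eigenvalues of $\form$ restricted to the functions $V(x) g(|x|)$. They do not depend on the choice of $V$. The following result is of a standard type, and we prove it only for completeness.

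\begin{proposition}\label{prop:classes}
The eigenvalues of~\eqref{eq:problem} are the numbers $\lambda_{l,n}$, and every eigenspace is spanned by functions of the form $V(x) g(|x|)$. We have $\lambda_{0,0} = 0$ and $\lambda_{l,0} > \lambda_{1,0} > 0$ for $l \ge 2$. Moreover, $\lambda_{1,0} < \lambda_{1,1}$, and the function $g$ which corresponds to $\lambda_{1,0}$ can be chosen continuous and strictly positive on $(0,1)$.
\end{proposition}

Thus $\lambda_1 = \min(\lambda_{1,0}, \lambda_{0,1})$, and the question is which of these two numbers is smaller. Our first theorem estimates both of them. Throughout the article we write
\[
 s = \tfrac{\alpha}{2}, \qquad h = \tfrac{d}{2},
\]
and $(a)_n$ is the rising factorial. We define
\begin{align*}
 \kappa & = \frac{4^s \Gamma(h+s)}{\Gamma(h) \Gamma(1-s)} \, , &
 Q & = \frac{2^{1-s}}{(1-s)(2-s)} \, , \\
 M & = \frac{\Gamma(3-2s) \Gamma(h+1)}{\Gamma(2-s) \Gamma(h+2-s)} \, , &
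 \tau_n & = \frac{n! \, (h - \frac{1}{2})_n}{(\frac{3}{2})_n (h)_n} \, ,
\end{align*}
and, for $0 \le u < 1$,
\begin{align*}
 G(u) & = \hyp(h+s, 1+s; h+1; u), \\
 H(u) & = \tfrac{1}{h+1} \, \hyp(h+s, 1+s; h+2; u), \\
 K(u) & = \hyp(h+s-1, s; h+1; u).
\end{align*}
Finally, for $\gamma \in \R$ we let
\begin{equation}\label{eq:theta}
 \Theta(\gamma) = \frac{M}{2(1-s)} + \frac{1}{(h+1)(1+s)} + I_1 - I_2 - 2 \gamma I_3 + \gamma^2 I_4 ,
\end{equation}
where
\begin{align*}
 I_1 & = \int_0^1 u^{s-1} (K(u) - 1) \, du, &
 I_2 & = \int_0^1 u^{s-1} (1-u) \bigl(H(u) - \tfrac{1}{h+1}\bigr) du, \\
 I_3 & = (1-s) \int_0^1 u^s (1-u) H(u) \, du, &
 I_4 & = \int_0^1 u^s (1-u)^2 G(u) \, du .
\end{align*}

\begin{theorem}\label{th:bounds}
Let $d \ge 1$ and $0 < \alpha < 2$.
\begin{itemize}
\item[(i)] For every $\gamma \in \R$,
\[
 \lambda_{1,0} \le \kappa \Bigl(1 + \frac{d+2}{d} \, s \, \Theta(\gamma)\Bigr) .
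\]
\item[(ii)] For every $n \ge 1$ we have $\lambda_{0,n} \ge \kappa (1 + 3 s Q (1 - \tau_n))$. In particular,
\[
 \lambda_{0,1} \ge \kappa \Bigl(1 + \frac{d+2}{d} \, s \, Q\Bigr) .
\]
\end{itemize}
\end{theorem}

These bounds are accurate enough to answer the question in all cases.

\begin{theorem}\label{th:antisymmetric}
Let $d \ge 1$ and $0 < \alpha < 2$. The smallest positive eigenvalue $\lambda_1$ of~\eqref{eq:problem} has multiplicity $d$. Its eigenspace consists of the functions
\[
 \ph(x) = (e \cdot x) \, g(|x|), \qquad e \in \R^d,
\]
where $g$ is a fixed function, strictly positive on $(0,1)$. In particular, every eigenfunction corresponding to $\lambda_1$ is antisymmetric, and its nodal domains in $D$ are two half-balls.

The same is true for the regional Neumann problem, that is, for the form $\Ein$ on $H^{\alpha/2}(D)$.
\end{theorem}

By Proposition~\ref{prop:classes} and Theorem~\ref{th:bounds}, the first part of Theorem~\ref{th:antisymmetric} reduces to the inequality
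\begin{equation}\label{eq:goal}
 \Theta(\gamma) < Q \qquad \text{for some $\gamma \in \R$.}
\end{equation}
We verify it by hand, for all values of the parameters. For example, if $d = 2$ and $\alpha = 1$, our estimates give $\lambda_{1,0} < \frac{17}{6} < 1 + \frac{4}{3}\sqrt{2} \le \lambda_{0,1}$. As $\alpha \to 0$, both bounds of Theorem~\ref{th:bounds} tend to $1$, so the eigenvalues are separated only by the terms of first order in $\alpha$.

The base problem of~\cite{dkk} is the identity of~\cite{dkk2}, which says that $f \mapsto (-\Delta)^{\alpha/2}((1-|x|^2)_+^{\alpha/2} f)$ has Jacobi polynomials as eigenfunctions in $D$. It concerns functions which vanish outside $D$, and so we need a substitute. We decompose $\Ein$ into one-dimensional forms on the chords of $D$, as Loss and Sloane~\cite{ls} did for Hardy inequalities. A radial function is even on each chord, and for even functions the one-dimensional form dominates a form which is diagonal in Legendre polynomials. This leads to the following operator.

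For a unit vector $\theta$, let $\Pi_\theta f(x)$ be the mean value of $f$ over the chord of $D$ which passes through $x$ in the direction $\theta$. Let $T$ be the average of $\Pi_\theta$ over all $\theta$. We use the polynomials
\[
 P_n(x) = \hyp(-n, h+n; h; |x|^2),
\]
which are the polynomials of~\cite{dkk} with $\alpha = 0$. They are multiples of $P_n^{(0,h-1)}(2|x|^2-1)$, and they form a complete orthogonal system among radial functions in $L^2(D)$.

\begin{proposition}\label{prop:jacobi}
For $n \ge 0$ we have $T P_n = \tau_n P_n$. The sequence $\tau_n$ is non-increasing, and $1 - \tau_1 = \frac{d+2}{3d}$.
\end{proposition}

This is a special case of the known singular value decomposition of the X-ray transform in a ball (see~\cite{maass}), and a short proof is included below. Part~(ii) of Theorem~\ref{th:bounds} says that the radial eigenvalues are bounded below by those of the base operator $\kappa (1 + 3 s Q (1 - T))$.

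Section~\ref{sec:notation} contains auxiliary identities and the proof of Proposition~\ref{prop:jacobi}. Proposition~\ref{prop:classes} and Theorem~\ref{th:bounds} are proved in Section~\ref{sec:bounds}, and Theorem~\ref{th:antisymmetric} is proved in Section~\ref{sec:analytic}.

\section{Notation}
\label{sec:notation}

By $d\theta$ we denote the uniform probability measure on the unit sphere. In polar coordinates $y = r\theta$,
\begin{equation}\label{eq:polar}
 \nu(y) \, dy = 2 s \kappa \, r^{-1-\alpha} \, dr \, d\theta, \qquad \text{so that} \qquad \int_{\R^d \setminus D} \nu(z) \, dz = \kappa .
\end{equation}
The chords parallel to $\theta$ are the sets $\{y + t\theta : |t| < \ell\}$, where $y \in D \cap \theta^\perp$ and $\ell = \sqrt{1 - |y|^2}$. If $d = 1$, the integral over $D \cap \theta^\perp$ means the value at $y = 0$.

Let $\rho(x,\theta)$ be the distance from $x \in D$ to $\partial D$ in the direction $\theta$. Integration along chords and the duplication formula give, for $a > 0$,
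\[
 \frac{1}{|D|} \int_D \rho(x,\theta)^a dx = \frac{1}{|D|} \int_{D \cap \theta^\perp} \frac{(2\ell)^{a+1}}{a+1} \, dy = \frac{\Gamma(a+1) \Gamma(h+1)}{\Gamma(\frac{a}{2}+1) \Gamma(h+1+\frac{a}{2})} \, .
\]
The right-hand side equals $M$ for $a = 2-\alpha$, and it equals $\frac{4}{d+2}$ for $a = 2$. By Jensen's inequality,
\begin{equation}\label{eq:M}
 M = \frac{1}{|D|} \int_D \rho(x,\theta)^{2-\alpha} dx \le \Bigl(\frac{4}{d+2}\Bigr)^{1-s} .
\end{equation}

Next, let $|z| > 1$ and $u = |z|^{-2}$. We have $\Delta^n |z|^{-2b} = 4^n (b)_n (b-h+1)_n |z|^{-2b-2n}$. Hence Pizzetti's expansion of spherical means yields, for $0 \le r \le 1$,
\begin{equation}\label{eq:mean}
 \int |z - r\theta|^{-2b} d\theta = |z|^{-2b} \, \hyp(b, b-h+1; h; u r^2) .
\end{equation}
The mean value of $|x|^{2n}$ over $D$ is $h/(h+n)$. Integrating~\eqref{eq:mean} term by term, with $b = h+s$ and $b = h+s-1$, we obtain
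\begin{equation}\label{eq:GHK}
\begin{aligned}
 \int_D \nu(z-x) \, dx & = |D| \, \nu(z) G(u), \\
 \int_D (1-|x|^2) \nu(z-x) \, dx & = |D| \, \nu(z) H(u), \\
 \int_D u |z-x|^2 \nu(z-x) \, dx & = |D| \, \nu(z) K(u) .
\end{aligned}
\end{equation}
The vector field $x \mapsto (1-|x|^2)(z-x)\nu(z-x)$ vanishes on $\partial D$, and its divergence is $(\alpha (1-|x|^2) - 2 x \cdot (z-x)) \nu(z-x)$. The integral of this function over $D$ is zero, which means that
\begin{equation}\label{eq:cross}
 \int_D (1 - x \cdot z) \nu(z-x) \, dx = (1-s) |D| \, \nu(z) H(u) .
\end{equation}
Comparison of Taylor coefficients shows that $\frac{1}{h+1} < H(u) \le G(u) \le (1-u)^{-1-s}$ for $0 < u < 1$. The series defining $K$ converges absolutely at $u = 1$. Thus $I_1, \ldots, I_4$ are finite, and $I_2 > 0$.

For $0 < \epsilon < 1$ the function $(1+x)^\epsilon$ has a positive third derivative, and so $2^\epsilon \ge 1 + \frac{1}{2}\epsilon(1+\epsilon)$ by Taylor's formula. With $\epsilon = 1-s$ this gives
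\begin{equation}\label{eq:Q}
 Q \ge \frac{1}{(1-s)(2-s)} + \frac{1}{2} \, , \qquad (1-s) Q \ge \frac{1}{2-s} + \frac{1-s}{2} \ge \sqrt{2} - \frac{1}{2} > \frac{5}{6} \, .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:jacobi}]
Each $\Pi_\theta$ is an orthogonal projection in $L^2(D)$, so $T$ is bounded and symmetric. On a chord we have $1 - |x|^2 = \ell^2 - t^2$, and $\ell^2 = 1 - |x|^2 + (x \cdot \theta)^2$. Therefore $T$ maps $(1-|x|^2)^n$ to
\[
 \frac{n!}{(\frac{3}{2})_n} \int (1 - |x|^2 + (x \cdot \theta)^2)^n d\theta .
\]
This is a polynomial in $|x|^2$ of degree at most $n$. Since $\int (1-\theta_1^2)^n d\theta = (h-\frac{1}{2})_n / (h)_n$, the coefficient of $|x|^{2n}$ is $(-1)^n \tau_n$. It follows that $T P_n - \tau_n P_n$ is a combination of $P_0, \ldots, P_{n-1}$. By symmetry of $T$ it is also orthogonal to these polynomials, and so it is zero. The remaining statements follow directly from the formula for $\tau_n$.
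\end{proof}

\section{Variational bounds}
\label{sec:bounds}

We begin with the separation of variables, and then we prove the two parts of Theorem~\ref{th:bounds}.

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
Let $Y$ run over an orthonormal basis of spherical harmonics. By the Funk--Hecke formula (see~\cite{dx}), the spaces of functions $f(r\theta) = g(r) Y(\theta)$ are mutually orthogonal both in $L^2(D)$ and with respect to $\form$. This proves the first statement. If $Y$ has degree $l$, the same formula gives
\begin{equation}\label{eq:radialform}
 \form(f) = c_d \iint_{\min(r,t) < 1} \bigl( (g(r)^2 + g(t)^2) \nu_0(r,t) - 2 g(r) g(t) \nu_l(r,t) \bigr) (rt)^{d-1} dr \, dt .
\end{equation}
Here $r, t > 0$, the constant $c_d$ is positive, the integrand is non-negative, and $\nu_l(r,t)$ is the eigenvalue of the kernel $\nu(r\theta - t\theta')$ on harmonics of degree $l$.

The function $\nu$ is a positive mixture of Gaussians. The eigenvalue of the kernel $e^{c \, \theta \cdot \theta'}$, $c > 0$, on harmonics of degree $l$ is $\Gamma(h) (2/c)^{h-1} \mathcal{I}_{l+h-1}(c)$, where $\mathcal{I}$ is the modified Bessel function. It is positive, and it is strictly decreasing in $l \ge 1$. Hence $\nu_1 > 0$, and $\nu_1 > \nu_l > 0$ for $l \ge 2$.

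Let $l \ge 1$, and let $g$ correspond to $\lambda_{l,0}$. By~\eqref{eq:radialform}, replacing $g$ by $|g|$ strictly decreases the energy unless $g$ has constant sign on $(0,\infty)$. Thus every minimiser has constant sign, and so the space of minimisers is one-dimensional. We may take $g \ge 0$. If $l \ge 2$, replacing $Y$ by a harmonic of degree $1$ strictly decreases~\eqref{eq:radialform}, which shows that $\lambda_{l,0} > \lambda_{1,0}$. Only constants have zero energy, so $\lambda_{0,0} = 0 < \lambda_{1,0}$.

Finally, let $\ph(r\theta) = g(r) \theta_1$ be the eigenfunction for $\lambda_{1,0}$, with $g \ge 0$. Since $\Eout(\ph) < \infty$, the function $(1+|z|)^{-d-\alpha} \ph(z)$ is integrable. By interior elliptic regularity, $\ph$ is smooth in $D$ and satisfies the equation there pointwise. Suppose that $\ph(x) = 0$ at a point $x \in D$ with $x_1 > 0$. Writing $y' = (-y_1, y_2, \ldots, y_d)$, we get
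\[
 0 = (-\Delta)^{\alpha/2} \ph(x) = -\int_{y_1 > 0} \ph(y) (\nu(x-y) - \nu(x-y')) \, dy < 0 ,
\]
a contradiction. Thus $g > 0$ on $(0,1)$.
\end{proof}

\subsection{Upper bounds}

We apply the Rayleigh--Ritz method to functions which are linear in $D$. With $u = |z|^{-2}$, define the vector field
\[
 F(x) = x \quad \text{for $x \in D$}, \qquad F(z) = (1 - \gamma(1-u)) \, u z \quad \text{for $z \notin D$}.
\]
Each coordinate $F_j$ belongs to the class $l = 1$, and $\sum_j \|F_j\|^2 = |D| \frac{h}{h+1}$. By~\eqref{eq:polar} and~\eqref{eq:M},
\begin{equation}\label{eq:trial:in}
 \sum_{j=1}^d \Ein(F_j) = s \kappa \iint_D \frac{\rho(x,\theta)^{2-\alpha}}{2-\alpha} \, dx \, d\theta = s \kappa |D| \, \frac{M}{2(1-s)} \, .
\end{equation}
For $x \in D$ and $z \notin D$, expanding the square gives
\[
 |x - F(z)|^2 = u |z-x|^2 - (1-u)(1-|x|^2) - 2 \gamma u (1-u)(1 - x \cdot z) + \gamma^2 u (1-u)^2 .
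\]
We integrate this against $\nu(z-x) \, dx$ using~\eqref{eq:GHK} and~\eqref{eq:cross}. By~\eqref{eq:polar}, the image of the measure $\nu(z) \, dz$ under $z \mapsto u$ is $s \kappa u^{s-1} du$. Therefore
\begin{align*}
 \sum_{j=1}^d \Eout(F_j) & = s \kappa |D| \Bigl( \int_0^1 u^{s-1} \bigl(K(u) - (1-u) H(u)\bigr) du - 2 \gamma I_3 + \gamma^2 I_4 \Bigr) \\
 & = s \kappa |D| \Bigl( \frac{h}{(h+1) s} + \frac{1}{(h+1)(1+s)} + I_1 - I_2 - 2 \gamma I_3 + \gamma^2 I_4 \Bigr) .
\end{align*}
In particular, $F_j \in \dom$, and $\sum_j \form(F_j) = \kappa |D| (\frac{h}{h+1} + s \Theta(\gamma))$. Since $\lambda_{1,0} \sum_j \|F_j\|^2 \le \sum_j \form(F_j)$ and $\frac{h+1}{h} = \frac{d+2}{d}$, part~(i) of Theorem~\ref{th:bounds} follows.

\subsection{Lower bounds}

We first estimate the form on a single chord. To do so, we regard a function on $(-1,1)$ as a zonal function on the two-dimensional sphere. The eigenvalues which appear in the proof are the well-known eigenvalues of the Riesz kernel on the sphere (see, for example,~\cite{beckner}).

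\begin{lemma}\label{lem:chord}
Let $g \in L^2(-1,1)$ be even, with mean value $\bar g$. Then
\[
 J(g) := \int_{-1}^1 \int_{-1}^1 \frac{(g(t) - g(t'))^2}{|t-t'|^{1+\alpha}} \, dt \, dt' \ge 6 Q \int_{-1}^1 (g(t) - \bar g)^2 dt .
\]
\end{lemma}

\begin{proof}
Consider two points of the unit sphere in $\R^3$ with heights $t$, $t'$ and with longitudes differing by $\phi$. The square of their distance is $A - B \cos\phi$, where $A = 2 - 2tt'$ and $B = 2\sqrt{(1-t^2)(1-t'^2)}$. Note that $A^2 - B^2 = 4(t-t')^2$. Let
\[
 k(t,t') = \frac{1}{\pi} \int_0^\pi (A - B\cos\phi)^{-1-s} d\phi, \qquad
 J_0(g) = \int_{-1}^1 \int_{-1}^1 (g(t) - g(t'))^2 k(t,t') \, dt \, dt' .
\]
Let $L_n$ be the Legendre polynomials, with $L_n(1) = 1$, and let $\hat g_n$ be the coefficients of $g$ in the orthonormal Legendre basis. We apply the Funk--Hecke formula to the bounded kernels $\min((2-2x)^{-1-s}, N)$, where $x$ is the inner product of the two points, and let $N \to \infty$. Since $1 - L_n \ge 0$, monotone convergence gives
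\[
 J_0(g) = 2 \sum_{n=1}^\infty e_n \hat g_n^2, \qquad e_n = \int_{-1}^1 \frac{1 - L_n(x)}{(2-2x)^{1+s}} \, dx .
\]
For $a < 1$, Rodrigues' formula yields
\[
 \int_{-1}^1 \frac{1 - L_n(x)}{(2-2x)^a} \, dx = \frac{2^{1-2a}}{1-a} \Bigl(1 - \frac{(a)_n}{(2-a)_n}\Bigr) ,
\]
and both sides are analytic in $\operatorname{Re} a < 2$. Hence
\[
 e_n = \frac{4^{-s}}{2s} \Bigl(\frac{(1+s)_n}{(1-s)_n} - 1\Bigr), \qquad e_2 = \frac{3 \cdot 4^{-s}}{(1-s)(2-s)} \, .
\]
The sequence $e_n$ increases, and $\hat g_1 = 0$ because $g$ is even. Thus $J_0(g) \ge 2 e_2 \int (g - \bar g)^2$.

It remains to compare $J_0$ with $J$. The substitution $(A - B\cos\phi)(A + B\cos\psi) = A^2 - B^2$ and Jensen's inequality show that
\[
 k(t,t') = \frac{(A^2 - B^2)^{-1/2-s}}{\pi} \int_0^\pi (A + B\cos\psi)^s d\psi \le \frac{2^{-1-s} (1 - tt')^s}{|t-t'|^{1+\alpha}} \, .
\]
For $t, t' \in (0,1)$ we have $(1 \mp tt')^s \le 1 \mp s t t'$ and $|t-t'| \le t+t'$. Consequently,
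\[
 k(t,t') + k(t,-t') \le 2^{-1-s} \bigl(|t-t'|^{-1-\alpha} + (t+t')^{-1-\alpha}\bigr) .
\]
As $g$ is even, this implies $J_0(g) \le 2^{-1-s} J(g)$. Finally, $2^{2+s} e_2 = 6Q$.
\end{proof}

Let $f \in \dom$ be radial. Using~\eqref{eq:polar} and the symmetry $\theta \mapsto -\theta$, we write
\[
 \Ein(f) = \frac{s \kappa}{2} \iint_{D \cap \theta^\perp} \int_{-\ell}^\ell \int_{-\ell}^\ell \frac{(f(y + t\theta) - f(y + t'\theta))^2}{|t-t'|^{1+\alpha}} \, dt \, dt' \, dy \, d\theta .
\]
The function $t \mapsto f(y + t\theta)$ is even. By scaling, Lemma~\ref{lem:chord} holds on $(-\ell,\ell)$ with the constant $6 Q \ell^{-\alpha} \ge 6Q$. Therefore
\begin{equation}\label{eq:lower:in}
 \Ein(f) \ge 3 s \kappa Q \int \|f - \Pi_\theta f\|^2 d\theta = 3 s \kappa Q \, \langle f, (1-T) f \rangle .
\end{equation}

Suppose in addition that $\int_D f = 0$. By~\eqref{eq:mean} with $b = h+s$, for $|z| > 1$ the mean value of $x \mapsto \nu(z-x)$ over each sphere $|x| = r < 1$ is at least $\nu(z)$. Since $f$ is radial,
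\[
 \int_D (f(x) - f(z))^2 \nu(z-x) \, dx \ge \nu(z) \int_D (f(x) - f(z))^2 dx \ge \nu(z) \|f\|^2 ,
\]
whatever the value $f(z)$ may be. Integrating over $z$ and using~\eqref{eq:polar}, we find that
\begin{equation}\label{eq:lower:out}
 \Eout(f) \ge \kappa \|f\|^2 .
\end{equation}

Now let $n \ge 1$. The span of the radial eigenfunctions corresponding to $\lambda_{0,1}, \ldots, \lambda_{0,n}$ is orthogonal to $P_0 = 1$, and it contains a function $f$ with $\|f\| = 1$ which is orthogonal to $P_1, \ldots, P_{n-1}$. Proposition~\ref{prop:jacobi} gives $\langle f, Tf \rangle \le \tau_n$. By~\eqref{eq:lower:in} and~\eqref{eq:lower:out},
\[
 \lambda_{0,n} \ge \form(f) \ge \kappa + 3 s \kappa Q (1 - \tau_n) .
\]
This completes the proof of Theorem~\ref{th:bounds}.

\section{Analytical estimates}
\label{sec:analytic}

We now prove~\eqref{eq:goal}. The choice $\gamma = 0$, for which the trial field is the inversion $z/|z|^2$ outside $D$, is sufficient except when $d = 1$ and $\alpha$ is small. The regional problem is treated at the end of the section.

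\subsection{Estimates for $d \ge 2$}

Here $h + s - 1 > 0$. Let $W$ be a random variable with the beta distribution with parameters $h+s-1$ and $2-s$. Then
\[
 \mathbf{E} W^n = \frac{(h+s-1)_n}{(h+1)_n} \, , \qquad \mathbf{E} (1-W)^{1-s} = M .
\]
Integrating the series for $K$ term by term, we obtain
\[
 I_1 = \sum_{n=1}^\infty a_n \mathbf{E} W^n, \qquad a_n = \frac{(s)_n}{n! \, (n+s)} \, , \qquad \sum_{n=1}^\infty a_n = \frac{\pi}{\sin \pi s} - \frac{1}{s} \, ;
\]
the last sum is $\int_0^1 u^{s-1} ((1-u)^{-s} - 1) \, du$. On the other hand, by the binomial series,
\[
 (1-W)^{1-s} = \sum_{n=1}^\infty b_n (1 - W^n), \qquad b_n = \frac{(1-s) (s)_{n-1}}{n!} > 0 .
\]
For $n \ge 1$,
\[
 \frac{a_n}{b_n} = \frac{n+s-1}{(1-s)(n+s)} \ge \frac{s}{1-s^2} \, .
\]
It follows that $\sum_n a_n (1 - \mathbf{E} W^n) \ge s M / (1-s^2)$, that is,
\[
 I_1 \le \frac{\pi}{\sin \pi s} - \frac{1}{s} - \frac{s M}{1-s^2} \, .
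\]
We insert this into~\eqref{eq:theta}. Recall that $I_2 > 0$ and $h \ge 1$, and that $M \le 1$ by~\eqref{eq:M}. Hence
\[
 \Theta(0) < \frac{\pi}{\sin \pi s} - \frac{1}{s} + \frac{M}{2(1+s)} + \frac{1}{(h+1)(1+s)} \le \frac{\pi}{\sin \pi s} - \frac{1}{s} + \frac{1}{1+s} \, .
\]
Euler's formula $\pi / \sin \pi s = \int_0^1 (t^{s-1} + t^{-s})/(1+t) \, dt$ shows that the right-hand side equals
\[
 \frac{1}{(1-s)(2-s)} + \int_0^1 \frac{t^{1+s} + t^{2-s}}{1+t} \, dt .
\]
The last integral is a convex function of $s$, equal to $\frac{1}{2}$ at $s = 0$ and at $s = 1$. Together with~\eqref{eq:Q}, this gives
\[
 \Theta(0) < \frac{1}{(1-s)(2-s)} + \frac{1}{2} \le Q ,
\]
which proves~\eqref{eq:goal} for $d \ge 2$.

\subsection{Estimates for $d = 1$}

Now $h = \frac{1}{2}$, $M = 2^{2-2s}/(3-2s)$ and $K(u) = \hyp(s - \frac{1}{2}, s; \frac{3}{2}; u)$.

Suppose first that $\frac{1}{2} \le s < 1$. Then $M \le 1$, because $2^a \le 1 + a$ for $a = 2-2s \in (0,1]$. The Taylor coefficients of $K$ are non-negative, and so $K(u) - 1 \le u (K(1) - 1)$. By Gauss's summation formula, $K(1) = 4^{-s}/(1-s)$. Therefore $I_1 \le (K(1) - 1)/(1+s)$, and
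\[
 (1-s) \Theta(0) \le \frac{M}{2} + \frac{4^{-s}}{1+s} - \frac{1-s}{3(1+s)} < \frac{1}{2} + \frac{1}{3} = \frac{5}{6} \, .
\]
By~\eqref{eq:Q}, $\Theta(0) < Q$.

It remains to consider $0 < s < \frac{1}{2}$. We write $\sigma = s/(1+s) \in (0,\frac{1}{3})$, and we estimate the terms of~\eqref{eq:theta} one at a time.

\emph{The term with $M$.} We have $2^{-s} \ge 1-s$ and $2^s \ge 1 + \frac{2}{3} s$. The latter inequality implies
\[
 \frac{2^{-s}}{3-2s} \le \frac{3}{9-4s^2} \le \frac{1}{3} + \frac{s^2}{6} \, .
\]
Since also $\frac{1}{2-s} \ge \frac{1}{2} + \frac{s}{4}$, we obtain
\begin{equation}\label{eq:d1:M}
 Q - \frac{M}{2(1-s)} = \frac{2^{1-s}}{1-s} \Bigl(\frac{1}{2-s} - \frac{2^{-s}}{3-2s}\Bigr) \ge \frac{1}{3} + \frac{s}{2} - \frac{s^2}{3} \ge \frac{1}{3} + \frac{\sigma}{2} \, .
\end{equation}

\emph{The terms $I_1$, $I_2$ and $I_3$.} All Taylor coefficients of $K - 1$ are non-positive, so $I_1 \le 0$. The coefficients of $H$ are positive, and hence $H(u) \ge \frac{2}{3} + \frac{2}{15} (1+2s)(1+s) u$. It follows that
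\begin{equation}\label{eq:d1:H}
 I_2 \ge \frac{2(1+2s)}{15(2+s)} \ge \frac{1}{15} \, , \qquad I_3 \ge \frac{2\beta}{3} \, ,
\end{equation}
where
\[
 \beta = \frac{1-s}{(1+s)(2+s)} = \frac{(1-\sigma)(1-2\sigma)}{2-\sigma} \ge \frac{1}{2} \Bigl(1 - \frac{5\sigma}{2}\Bigr) > 0 .
\]

\emph{The term $I_4$.} Let $c = (1+2s)/3$. For $n \ge 1$ we have $(\frac{1}{2}+s)_n / (\frac{3}{2})_n \le c$, and so $G(u) \le 1 - c + c (1-u)^{-1-s}$. Furthermore, $u^s (1-u)^{1-s} \le s u + (1-s)(1-u)$. Thus
\[
 I_4 \le \frac{4(1-s)}{3(1+s)(2+s)(3+s)} + \frac{1+2s}{6} \, .
\]
The first summand is a product of positive, decreasing, convex functions of $s$. The right-hand side is therefore convex on $[0,\frac{1}{2}]$. Its values at the endpoints are $\frac{7}{18}$ and $\frac{121}{315} < \frac{7}{18}$, and hence $I_4 \le \frac{7}{18}$.

We choose $\gamma = \frac{12}{7} \beta$. Then
\begin{equation}\label{eq:d1:gain}
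 2 \gamma I_3 - \gamma^2 I_4 \ge \frac{8}{7} \, \beta^2 \ge \frac{2}{7} \Bigl(1 - \frac{5\sigma}{2}\Bigr)^2 .
\end{equation}
The second summand in~\eqref{eq:theta} equals $\frac{2}{3}(1-\sigma)$. Combining \eqref{eq:d1:M}, \eqref{eq:d1:H} and \eqref{eq:d1:gain}, we arrive at
\[
 Q - \Theta(\gamma) \ge \frac{1}{3} + \frac{\sigma}{2} - \frac{2(1-\sigma)}{3} + \frac{1}{15} + \frac{2}{7} \Bigl(1 - \frac{5\sigma}{2}\Bigr)^2 = \frac{4 - 55\sigma + 375\sigma^2}{210} \, .
\]
The numerator has discriminant $3025 - 6000 < 0$, so it is positive. This proves~\eqref{eq:goal} for $d = 1$.

We conclude that $\lambda_{1,0} < \lambda_{0,1}$ for all $d$ and $\alpha$. By Proposition~\ref{prop:classes}, $\lambda_1 = \lambda_{1,0}$, and no other positive number $\lambda_{l,n}$ is as small. The solid harmonic polynomials of degree $1$ are the linear functions $e \cdot x$, and the first part of Theorem~\ref{th:antisymmetric} follows.

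\subsection{The regional problem}

Proposition~\ref{prop:classes} holds for the form $\Ein$ on $H^{\alpha/2}(D)$, with the same proof. In~\eqref{eq:radialform} one integrates over $r, t < 1$. In the last step one extends $\ph$ by zero and uses the equation
\[
 (-\Delta)^{\alpha/2} \ph(x) = \Bigl(\lambda + \int_{\R^d \setminus D} \nu(z-x) \, dz\Bigr) \ph(x), \qquad x \in D,
\]
whose coefficient is smooth in $D$. Denote the regional eigenvalues by $\lambda'_{l,n}$. From~\eqref{eq:trial:in}, and from~\eqref{eq:lower:in} together with Proposition~\ref{prop:jacobi}, we get
\[
 \lambda'_{1,0} \le s \kappa \, \frac{d+2}{d} \cdot \frac{M}{2(1-s)} \, , \qquad \lambda'_{0,1} \ge s \kappa \, \frac{d+2}{d} \cdot Q .
\]
By~\eqref{eq:M} and~\eqref{eq:Q}, $\frac{M}{2} \le \frac{2}{3} < (1-s) Q$. Hence $\lambda'_{1,0} < \lambda'_{0,1}$, and the proof of Theorem~\ref{th:antisymmetric} is complete.

\end{document}
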